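# Exact steering of laws and covariances for linear stochastic systems with multiplicative noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider linear stochastic systems with additive, state-dependent and control-dependent noise, with no relation between the control and noise channels. We show that one finite rank condition is necessary and sufficient for steering the covariance, and also for steering the whole probability law exactly. Under this condition every absolutely continuous law is reachable. Every sufficiently regular law, including every nondegenerate Gaussian, is reachable with finite expected energy. When the control does not enter the noise, an optimal feedback exists. We also solve the Riccati–Lyapunov boundary value problem for general state-dependent martingale noise, which Liu and Tsiotras left open.

## 1. Introduction

### 1.1 The problem

Let $W=(W_1,\dots,W_d)$, $d\ge1$, be a Brownian motion for a filtration $(\mathcal F_t)$. On $[0,T]$ consider

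$$dx=(Ax+Bu)\,dt+\sum_{i=1}^d(C_ix+D_iu+g_i)\,dW_i,\qquad x\in\mathbb R^n,\ u\in\mathbb R^m,\tag{1}$$

with the cost

$$J(u)=\mathbb E\int_0^T(x^\top Qx+u^\top Ru)\,dt .$$

All coefficients are deterministic and continuous in $t$, with $Q\succeq0$ and $R\succ0$. A *control* is a progressively measurable process with $\int|u|^2dt<\infty$ almost surely. It has *finite energy* if $\mathbb E\int|u|^2dt<\infty$. The uncontrolled diffusion matrix is

$$\Gamma(t,x)=\sum_i(C_ix+g_i)(C_ix+g_i)^\top .$$

The steering problem asks which terminal laws can be imposed on (1), and how to impose them optimally. Covariance steering prescribes only two moments. With additive noise and a Gaussian initial state, linear feedback keeps the state Gaussian, so the two moments determine the law. With multiplicative noise they do not.

### 1.2 Previous results

**Covariances.** Chen, Georgiou and Pavon [2] and Liu and Tsiotras [3] treated additive noise. For state-dependent noise, Liu and Tsiotras [1] derived coupled Riccati and Lyapunov equations whose solvability is sufficient for optimality. They proved solvability only when every $C_i$ is a multiple of the identity. Such noise can be absorbed into $A$.

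**Laws.** When the control and noise channels coincide, the problem is a Schrödinger bridge and is well understood [4]. Outside that case, the following results are closest to ours.

- With additive noise, Gaussian laws can be joined [2], and mixing Gaussian policies handles Gaussian mixtures [5].
- Goreac, Li and Zhang [6] study controllability to normal laws for systems whose state remains Gaussian.
- Duprez and Lissy [7] prove local controllability to trajectories of a Fokker–Planck equation.
- Bondar, Eldesoukey, Chen and Halder [8] give a locally stable algorithm for bridges with mismatched channels.

**States.** For constant coefficients, approximate controllability in $L^2$ was characterized by Buckdahn, Quincampoix and Tessitore [9], Goreac [10], and Lü and Wang [11]. Lü and Wang also prove that it is equivalent to exact null controllability, with polynomial cost in small time. They show, extending Peng [12], that reaching every terminal *random variable* requires the stacked matrix of the $D_i$ to have rank $nd$. This excludes all systems with $D_i=0$.

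### 1.3 Results

Suppose $A,B,C_i,D_i$ are real analytic on a neighbourhood of $[0,T]$. Let $\mathbb M$ be the field of quotients of such functions. Define subspaces of $\mathbb M^n$ by $\mathcal S_0=\{0\}$ and

$$\mathcal S_{k+1}=\mathcal S_k+\{Av+Bw-\dot v:\ v\in\mathcal S_k,\ w\in\mathbb M^m,\ C_iv+D_iw\in\mathcal S_k\text{ for all }i\}.$$

These are $\mathbb M$-subspaces, because differentiation on $\mathcal S_k$ is $\mathbb M$-linear modulo $\mathcal S_k$. The sequence is constant from step $n$ on. The **rank condition** is

$$\mathcal S_n=\mathbb M^n .$$

For additive noise this is the Kalman or Silverman–Meadows condition on $(A,B)$. The same is true if $D_i=0$ and each $C_i$ is a multiple of the identity, as in [1]. For constant coefficients it is the dual form of the condition in [9–11].

Call a probability density $\rho\in C^N(\mathbb R^n)$ **$N$-regular** if

$$\int_{\{\rho>0\}}\Big(|x|+\sum_{|\alpha|\le N}\frac{|\partial^\alpha\rho|}{\rho}\Big)^N\rho\,dx<\infty .$$

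Examples for every $N$ are nondegenerate Gaussians, densities $e^{-U}$ with $U$ a polynomial of at least linear growth, and the standard compactly supported bump. So are their convolutions with any law that has all moments.

**Theorem 1 (finite-energy steering).** *Let the coefficients of (1) be analytic. The following are equivalent.*

*(a) The rank condition holds.*

*(b) There is $N$ such that, on every interval $[a,b]\subset[0,T]$, every square-integrable initial state can be steered with finite energy exactly to every $N$-regular law.*

*(c) On every such interval, every square-integrable initial state can be steered with finite energy to every mean and every positive definite covariance.*

*For constant coefficients, (a) follows as soon as (b) or (c) holds on one interval.*

**Theorem 2 (all densities).** *Let the coefficients be analytic and satisfy the rank condition. On every interval, every initial state can be steered by a control exactly to every absolutely continuous law. If $D_i=0$ for all $i$ and $\Gamma\succ0$ everywhere, no other law is reachable.*

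**Theorem 3 (optimal steering of laws).** *Let $D_i=0$ for all $i$. Let $\mu_0$ have finite second moment, and let $\mu_T$ be reachable from $\mu_0$ with finite energy, for example by Theorem 1. Minimize $J$ over all stochastic bases and controls with $x(0)\sim\mu_0$ and $x(T)\sim\mu_T$.*

*The minimum is attained. Every minimizer is a Markov feedback $u=\bar u(t,x(t))$, and any two minimizers have a common $\bar u$. If $\Gamma\succ0$ everywhere, the minimizer is unique in law.*

The last theorem concerns the model of [1], which allows jumps:

$$dx=(Ax+Bu)\,dt+\sum_{i=1}^d E_i\,x(t-)\,dM_i+dM_0 .\tag{2}$$

Here $M_0$ (vector valued) and $M_1,\dots,M_d$ (scalar) are mutually orthogonal square-integrable martingales. Their predictable brackets are $G(t)\,dt$ and $c_i(t)\,dt$, with $G$ and $c_i$ deterministic and continuous. Put $C_i=\sqrt{c_i}\,E_i$ and $S=BR^{-1}B^\top$. The equations left open in [1] are

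$$\begin{aligned}-\dot\Pi&=A^\top\Pi+\Pi A+\textstyle\sum_iC_i^\top\Pi C_i+Q-\Pi S\Pi,\\ \dot\Sigma&=(A-S\Pi)\Sigma+\Sigma(A-S\Pi)^\top+\textstyle\sum_iC_i\Sigma C_i^\top+G,\\ \Sigma(0)&=\Sigma_0,\qquad\Sigma(T)=\Sigma_1 .\end{aligned}\tag{3}$$

Fix $x(0)$ with $\mathbb E\,x(0)x(0)^\top=\Sigma_0\succ0$. Let $\mathcal R$ be the set of matrices $\mathbb E\,x(T)x(T)^\top$ produced by finite-energy controls.

**Theorem 4 (optimal covariance steering).**

*(i) For arbitrary continuous coefficients, (3) has a solution if and only if $\Sigma_1$ lies in the relative interior of $\mathcal R$. In that case $u=-R^{-1}B^\top\Pi x$ is the unique optimal control reaching $\Sigma_1$. The solution of (3) is unique if $\mathcal R$ has interior points.*

*(ii) Let $A,B,C_i$ be analytic. Then (3) has exactly one solution for all $\Sigma_0,\Sigma_1\succ0$, on every subinterval, if and only if the rank condition holds with $D_i=0$.*

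Linear feedback preserves zero mean, so this solves the problem posed in [1].

The main new results are the exact steering of laws in Theorems 1 and 2, and Theorem 4. To my knowledge, Theorems 1 and 2 are new even for constant coefficients and additive noise with mismatched channels. The proof of Theorem 3 follows a standard method, and the new input there is feasibility.

The idea behind Theorem 1 is as follows. The Fokker–Planck equation generally cannot be solved backward from the target, but it can be solved to any finite order at the terminal time. We force the law to follow this approximate solution by repeated rejection sampling. Accepted paths run freely, and rejected paths are restarted by the control. The rejection probability decays faster than the cost of restarting grows.

Throughout, $K$ denotes a constant that may change from line to line. Matrices carry the Frobenius norm, $\|\cdot\|_2$ is the $L^2(\Omega)$ norm, and $\langle x\rangle=(1+|x|^2)^{1/2}$.

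## 2. Resetting the state

In this section the $g_i$ need only be continuous.

**Proposition 5.** *Assume the rank condition. There are $K,\kappa>0$ with the following property. Let $[a,b]\subset[0,T]$, $h=b-a$ and $0<\varepsilon\le1$. There are a random matrix $\Psi$ and a random vector $\zeta$, depending only on the increments of $W$ on $[a,b]$, such that*

$$\mathbb E\big(|\Psi-I|^2+|\zeta|^2\big)\le\varepsilon^2,$$

*and such that for all $\mathcal F_a$-measurable $x(a)$ and $\eta$, some control gives*

$$x(b)=\Psi\eta+\zeta,\qquad \mathbb E\Big[\int_a^b|u|^2dt\,\Big|\,\mathcal F_a\Big]\le K(\varepsilon h)^{-\kappa}\big(1+|x(a)|^2+|\eta|^2\big).\tag{4}$$

We call this control a *reset to $\eta$ with accuracy $\varepsilon$*. Its outcome does not depend on $x(a)$. For constant coefficients, the null controllability in Step 6 below is due to Lü and Wang [11]. We give a direct proof that also covers time-varying systems.

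*Proof.* Write $dW_0=dt$, $C_0=A$ and $D_0=B$. Until Step 7, all processes are adapted to the increments of $W$ after time $a$. Constants do not depend on $[a,b]$. Put $[f]=\sup_t\|f(t)\|_2$.

For $0\le i\le d$ define $\mathcal T_if=X(b)$, where

$$dX=\sum_{k=0}^dC_kX\,dW_k+f\,dW_i,\qquad X(a)=0 .$$

Gronwall's lemma gives $\|\mathcal T_if\|_2^2\le K\,\mathbb E\int|f|^2dt$. A control $u$ contributes $\mathcal Uu=\sum_{i=0}^d\mathcal T_i(D_iu)$ to $x(b)$.

If $z(a)=0$ and $dz=\sum_{i=0}^dz_i\,dW_i$, then uniqueness for linear equations gives

$$\sum_{i=0}^d\mathcal T_i(z_i-C_iz)=z(b),\qquad\text{and hence}\qquad\Big\|\sum_{i=0}^d\mathcal T_iz_i\Big\|_2\le K[z].\tag{5}$$

Call an analytic function $e:[0,T]\to\mathbb R^n$ *$i$-cheap* if there are $K,\kappa$ with the following property. For every interval, every $\varepsilon\in(0,1]$ and every scalar process $f$ with $[f]\le1$, some $u$ satisfies

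$$\|\mathcal T_i(fe)-\mathcal Uu\|_2\le\varepsilon,\qquad[u]\le K\varepsilon^{-\kappa}.$$

Call $e$ *cheap* if it is $i$-cheap for all $0\le i\le d$. Sums of cheap functions are cheap.

We use the following rule. Suppose that for every $\delta\in(0,1]$ we can write $\mathcal T_i(fe)$ as the sum of

- an error of norm at most $K\delta^\gamma$, with $\gamma>0$ fixed;
- a term $\mathcal Uu$ with $[u]\le K/\delta$;
- terms $\mathcal T_k(f'e')$ with $[f']\le K/\delta$, where $(k,e')$ runs over a fixed finite list and $e'$ is $k$-cheap.

Then $e$ is $i$-cheap. Indeed, choose $\delta$ of order $\varepsilon^{1/\gamma}$, and apply the definition to each normalized $f'$ with accuracy of order $\varepsilon\delta$.

**Step 1.** *If $q\not\equiv0$ is an analytic scalar function and $qe$ is cheap, then $e$ is cheap.*

Take $f'=f\,1_{\{|q|\ge\delta\}}/q$ and $e'=qe$. The error is at most $K\,\mathrm{Leb}\{|q|<\delta\}^{1/2}$. This is $O(\delta^\gamma)$, since $q$ has finitely many zeros, each of finite order.

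**Step 2.** *If $e$ is $0$-cheap, then it is cheap.*

For $i\ge1$ let $dy=-\delta^{-1}y\,dt+f\,dW_i$ with $y(a)=0$. Then $[y]\le\sqrt\delta$. Applying (5) to $z=ye$ gives

$$\mathcal T_i(fe)=\mathcal T_0(\delta^{-1}ye)+O(\sqrt\delta).$$

**Step 3.** *Let $v,w$ be analytic, and let $v$ and $C_iv+D_iw$ $(1\le i\le d)$ be cheap. Then $e=Av+Bw-\dot v$ is cheap.*

Let $\bar f$ solve $\delta\,d\bar f/dt=f-\bar f$ with $\bar f(a)=0$. Put

$$\chi(t)=\min\{1,(b-t)/\delta\},\qquad p=\chi\bar f .$$

Then $p(a)=p(b)=0$, $[p]\le[\bar f]\le1$ and $[\dot p]\le3/\delta$. The process

$$y(t)=\int_a^t(f-p)\,ds=\delta\bar f(t)+\int_a^t(1-\chi)\bar f\,ds$$

satisfies $[y]\le2\delta$. So (5) with $z=ye$ gives $\mathcal T_0(fe)=\mathcal T_0(pe)+O(\delta)$. The identity in (5) with $z=pv$ gives

$$\mathcal T_0(pe)=\mathcal T_0(\dot pv)+\mathcal U(pw)-\sum_{i=1}^d\mathcal T_i\big(p(C_iv+D_iw)\big).$$

Thus $e$ is $0$-cheap, and Step 2 applies.

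**Step 4.** *Every analytic element of $\mathcal S_k$ is cheap.*

This is trivial for $k=0$. Let $e=s+Av+Bw-\dot v\in\mathcal S_{k+1}$ be analytic, with $s\in\mathcal S_k$ and $v,w$ as in the definition. Choose an analytic $q\not\equiv0$ such that $qv$ and $qw$ are analytic. By induction and Step 3,

$$e'=Aqv+Bqw-\tfrac d{dt}(qv)$$

is cheap. The difference $qe-e'=qs+\dot qv$ is analytic and lies in $\mathcal S_k$, so it is cheap too. Hence $qe$ is cheap, and Step 1 applies.

By the rank condition, the standard basis vectors are therefore cheap.

**Step 5: approximate transfers.** Let $z(t)$ interpolate linearly between two deterministic points of the closed unit ball. If $x(a)=z(a)$, then

$$x(b)-z(b)=\mathcal Uu+\mathcal T_0(Az-\dot z)+\sum_{i=1}^d\mathcal T_i(C_iz+g_i).$$

The arguments of the $\mathcal T_i$ are bounded by $K/h$. Expand them in the standard basis and use Step 4. With a new $\kappa$, this gives a control with

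$$\|x(b)-z(b)\|_2\le\varepsilon,\qquad\mathbb E\int|u|^2dt\le K(\varepsilon h)^{-\kappa}.$$

The same holds for the homogeneous system, in which $g_i=0$.

**Step 6: exact null control of the homogeneous system.** Let $a_j=b-2^{-j}h$ and $\varepsilon_0^2=2^{-\kappa-1}$. On $[a_j,a_{j+1}]$, use Step 5 to steer each basis vector to within $\varepsilon_0/\sqrt n$ of zero. Combine these controls linearly, with the coordinates of $x(a_j)$ as coefficients.

By independence of increments, $\mathbb E|x(a_j)|^2\le\varepsilon_0^{2j}|x(a)|^2$. The total energy is at most

$$K\sum_j(2^{-j}h)^{-\kappa}\varepsilon_0^{2j}|x(a)|^2\le Kh^{-\kappa}|x(a)|^2 .$$

The state is therefore continuous up to $b$, and $x(b)=0$.

**Step 7: superposition.** Add three controls:

1. the null controls of the basis vectors from Step 6, weighted by the coordinates of $x(a)$;
2. homogeneous approximate transfers from $0$ to the basis vectors, weighted by the coordinates of $\eta$;
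3. an inhomogeneous approximate transfer from $0$ to $0$.

Use accuracy $\varepsilon/\sqrt{n+1}$ in items 2 and 3. Their terminal states are the columns of $\Psi$ and the vector $\zeta$. Linearity gives (4). ∎

## 3. Exact steering of laws

### 3.1 The uncontrolled flow

With $u=0$ we have $x(t)=\Phi_{s,t}x(s)+\xi_{s,t}$, where $(\Phi,\xi)$ depends only on the increments of $W$ on $[s,t]$. By standard estimates for linear equations, all moments of $\Phi$, $\Phi^{-1}$ and $\xi$ are bounded uniformly in $s,t$. Also $(\Phi,\xi)\to(I,0)$ in $L^2$ as $t-s\to0$.

The flow acts on densities by

$$P_{s,t}f(y)=\mathbb E\big[f(\Phi^{-1}(y-\xi))\,|\det\Phi|^{-1}\big].$$

Let $\omega$ be the probability density proportional to $\langle x\rangle^{-n-3}$. It has finite second moment. Since $\langle\Phi x+\xi\rangle\le(1+|\Phi|+|\xi|)\langle x\rangle$, we have

$$P_{s,t}\omega\le K\omega,\qquad\int\langle x\rangle^2P_{s,t}f\le K\int\langle x\rangle^2f\quad(f\ge0).\tag{6}$$

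Write $\|\cdot\|$ for the total variation norm. The affine group acts continuously on $L^1$. By bounded convergence this gives the following fact.

**(TV)** If $\eta$ has a fixed density $f$ and is independent of $(\Psi,\zeta)$, then the law of $\Psi\eta+\zeta$ tends to $f$ in total variation as $(\Psi,\zeta)\to(I,0)$ in probability.

### 3.2 The keep-or-reset scheme

This construction is related to Nummelin's splitting of Markov chains [13].

Choose times $a<t_0<t_1<\cdots$ tending to $b$. Write $h_j=t_{j+1}-t_j$ and $P_j=P_{t_j,t_{j+1}}$. Use $u=0$ on $[a,t_0]$. From the single variable $W_1(t_0)-W_1(a)$, construct independent uniform variables $U_j,U_j'$, $j\ge0$.

Let $\mu_j$ be the law of $x(t_j)$. At step $j$, choose a nonnegative density $\nu_j$ with $\nu_j\le\mu_j$ as measures, always taking $\nu_0=0$. Put $\theta_j=1-\int\nu_j$. On $[t_j,t_{j+1}]$ act as follows.

- If $U_j<\frac{d\nu_j}{d\mu_j}(x(t_j))$, *keep* the path and use $u=0$.
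- Otherwise *reset* it, with accuracy $\varepsilon_j$, to a point $\eta_j$ sampled from a chosen law by means of $U'_j$.

Every path is reset at step $0$, which erases $x(t_0)$. So for $j\ge1$, the state $x(t_j)$ depends only on $(U_k,U'_k)_{k<j}$ and the increments of $W$ on $[t_0,t_j]$. In particular it is independent of $(U_j,U_j')$.

Let $\lambda_j$ be the law of the reset outcome $\Psi_j\eta_j+\zeta_j$. A reset occurs at step $j$ with probability $\theta_j$, and

$$\mu_{j+1}=P_j\nu_j+\theta_j\lambda_j.\tag{7}$$

By (4),

$$\mathbb E\int_{t_j}^{t_{j+1}}|u|^2dt\le K(\varepsilon_jh_j)^{-\kappa}\big(1+\mathbb E|\eta_j|^2\big)\int\langle x\rangle^2\,d(\mu_j-\nu_j).\tag{8}$$

### 3.3 Proof of Theorem 2

Let $\rho$ be any probability density. By (TV), choose the times so that $\|P_j\rho-\rho\|\le2^{-j}$. For $j\ge1$ take $\nu_j=\mu_j\wedge\rho$.

If $\theta_j>0$, sample $\eta_j$ from the probability density $f_j=P_j(\rho-\nu_j)/\theta_j$. By (TV), choose $\varepsilon_j$ so that $\|\lambda_j-f_j\|\le2^{-j}$. Then (7) gives $\|\mu_{j+1}-P_j\rho\|\le2^{-j}$, which also holds when $\theta_j=0$. Hence

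$$\theta_{j+1}\le\|\mu_{j+1}-\rho\|\le2^{1-j}.$$

By Borel–Cantelli, almost every path is reset only finitely often. Each reset has $\int|u|^2dt<\infty$ almost surely, by (4). So $u$ is a control, $x$ is continuous at $b$, and $x(b)$ has law $\lim\mu_j=\rho$.

For the last assertion, let $D_i=0$ and $\Gamma\succ0$, and let $u$ be any control. Put $\vartheta_i=(C_ix+g_i)^\top\Gamma^{-1}Bu$. Then

$$Bu=\sum_i(C_ix+g_i)\vartheta_i,\qquad \int|\vartheta|^2dt<\infty\ \text{ almost surely}.$$

Switch the control off at the time $\tau_k$ when this integral reaches $k$, and call the resulting state $x^k$. By Girsanov's theorem, $x^k$ solves the uncontrolled equation under an equivalent measure.

A diffusion with Lipschitz coefficients and everywhere nonsingular diffusion matrix has an absolutely continuous law at positive times [14, Theorem 2.3.1]. So $x^k(b)$ has a density. Almost surely $x(b)=x^k(b)$ for all large $k$, so $x(b)$ has a density too. ∎

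### 3.4 Proof of Theorem 1, (a) ⇒ (b)

Fix an integer $\ell>\kappa$ and put $N=3\ell+n+6$. Let $\rho$ be $N$-regular.

**Step 1: a lower bound for resets.** At every step take $\eta_j\sim\omega$ and $\varepsilon_j=1/4$. With probability at least $3/4$, both $|\Psi_j-I|$ and $|\zeta_j|$ are at most $1/2$. On that event,

$$\langle\Psi_j^{-1}(y-\zeta_j)\rangle\le4\langle y\rangle,\qquad|\det\Psi_j|\le2^n .$$

Hence there is $c=c(n)\in(0,1]$ such that, whatever the times $t_j$,

$$\lambda_j\ge c\,\omega,\qquad\int\langle x\rangle^2d\lambda_j\le K.\tag{9}$$

**Step 2: bounds on $\rho$.** Put $H=\langle x\rangle+\sum_{|\alpha|\le N}|\partial^\alpha\rho|/\rho$ where $\rho>0$, and $H=\langle x\rangle$ elsewhere. The derivatives of $\rho$ vanish almost everywhere on $\{\rho=0\}$. Therefore

$$|\partial^\alpha\rho|\le H\rho\ \text{ a.e. for }|\alpha|\le N,\qquad\int H^N\rho<\infty .\tag{10}$$

In particular $\int\langle x\rangle^{N-1}|\partial^\alpha\rho|<\infty$. The embedding $W^{n,1}\subset L^\infty$ on unit cubes now gives

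$$|\partial^\alpha\rho(x)|\le K\langle x\rangle^{1-N}\qquad(|\alpha|\le N-n).\tag{11}$$

**Step 3: an approximate backward solution.** Let $\mathcal L_t$ be the uncontrolled generator. Its adjoint is

$$\mathcal L_t^*f=-\nabla\cdot(Axf)+\tfrac12\sum_{k,l}\partial_k\partial_l(\Gamma_{kl}f).$$

The coefficients are polynomials in $x$ of degree at most two, and are smooth in $t$. Write $\tau=b-t$, with $0\le\tau\le\min\{1,b-a\}$. Let $\mathcal L^*_{(k)}$ be the coefficient of $\tau^k$ in the Taylor expansion of $\mathcal L^*_{b-\tau}$. Define

$$\rho_0=\rho,\qquad\rho_{k+1}=-\frac1{k+1}\sum_{i=0}^k\mathcal L^*_{(i)}\rho_{k-i}\quad(k<\ell),\qquad\sigma_t=\sum_{k=0}^\ell\tau^k\rho_k .$$

Each $\rho_k$ is a linear combination of terms $x^{\alpha'}\partial^\alpha\rho$ with $|\alpha|,|\alpha'|\le2k$. By (11), the $\rho_k$ and their first two derivatives are bounded in absolute value by $K\omega$. For $k\ge1$, $\rho_k$ is the divergence of a field of size $O(\langle x\rangle^{-n-1})$. Hence $\int\sigma_t=1$.

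In the residual $\partial_t\sigma_t-\mathcal L^*_t\sigma_t$, the powers $\tau^0,\dots,\tau^{\ell-1}$ cancel. What remains is $\tau^\ell$ times a bounded combination of terms $x^{\alpha'}\partial^\alpha\rho$ with $|\alpha|,|\alpha'|\le2\ell+2$. So (11) gives

$$|\partial_t\sigma_t-\mathcal L_t^*\sigma_t|\le K\tau^\ell\omega .$$

We also have Duhamel's formula

$$\sigma_t-P_{s,t}\sigma_s=\int_s^tP_{r,t}(\partial_r\sigma_r-\mathcal L_r^*\sigma_r)\,dr .$$

To verify it, take $\phi\in C_c^\infty$ and put $\phi_r(x)=\mathbb E\,\phi(\Phi_{r,t}x+\xi_{r,t})$. This function has bounded $x$-derivatives and solves $\partial_r\phi_r+\mathcal L_r\phi_r=0$. Differentiate $\int\phi_r\sigma_r$ in $r$ and integrate by parts, which the decay of $\sigma_r$ permits.

The function $\sigma_t$ may take negative values. Write $\sigma_t=\sigma_t^+-\sigma_t^-$. By (10), $|\rho_k|\le KH^{3k}\rho$. With $z=\tau H^3$ this gives

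$$\sigma_t^-\le\big(K(z+\dots+z^\ell)-1\big)^+\rho\le K'z^\ell\rho,$$

because the middle expression vanishes for small $z$. Note also that $\langle x\rangle^2H^{3\ell}\le H^N$.

Combining these facts with (6) and (10), we obtain one constant $K_0$ such that, for $s<t$ in the stated range,

$$\sigma_t^+\le K_0\omega,\qquad|\sigma_t-P_{s,t}\sigma_s|\le K_0(b-s)^\ell\omega,\qquad\int\langle x\rangle^2\sigma_t^-\le K_0(b-t)^\ell .\tag{12}$$

**Step 4: the scheme can follow $\sigma$.** Choose $\delta\in(0,1)$ with $\delta\le c/(4K_0)$ and $\delta^{1/\ell}<b-a$. Put $\beta=1-\delta$, and define

$$(b-t_j)^\ell=\delta\beta^j,\qquad\sigma_j=\sigma_{t_j},\qquad\nu_j=(1-\beta^j)\,\sigma_j^+ .$$

Then $\nu_0=0$. By (12), $1\le\int\sigma_j^+\le1+K_0\delta\beta^j$, so

$$\tfrac12\beta^j\le\theta_j\le\beta^j .\tag{13}$$

We check by induction that $\nu_j\le\mu_j$. Suppose this holds at step $j$, so that (7) applies. By (12) and the positivity of $P_j$,

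$$\sigma_{j+1}^+\le P_j\sigma_j^++K_0\delta\beta^j\omega .$$

Using (9), (12) and (13), we get

$$\begin{aligned}\nu_{j+1}&=(1-\beta^j)\sigma_{j+1}^++\delta\beta^j\sigma_{j+1}^+\\&\le P_j\nu_j+2K_0\delta\beta^j\omega\\&\le P_j\nu_j+\theta_j\lambda_j=\mu_{j+1}.\end{aligned}$$

Thus the scheme is well defined.

**Step 5: the energy is finite.** Since $\nu_{j+1}\ge(1-\beta^j)\sigma_{j+1}$, equations (7) and (12) give

$$0\le\mu_{j+1}-\nu_{j+1}\le\theta_j\lambda_j+P_j\sigma_j^-+K_0\delta\beta^j\omega .$$

By (6), (9), (12) and (13),

$$\int\langle x\rangle^2\,d(\mu_{j+1}-\nu_{j+1})\le K\beta^j .$$

The first reset has finite energy because $x(t_0)$ is square integrable. The step length $h_j$ is a constant multiple of $\beta^{j/\ell}$. So (8) and $\ell>\kappa$ give

$$\mathbb E\int_a^b|u|^2dt\le K\sum_{j\ge0}\beta^{j(1-\kappa/\ell)}<\infty .$$

Consequently $x$ is continuous at $b$. Finally, $\|\mu_j-\nu_j\|=\theta_j\to0$, and $\|\nu_j-\rho\|\to0$ because $|\sigma_t-\rho|\le K\tau\omega$. Hence $x(b)$ has density $\rho$. ∎

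### 3.5 The remaining implications of Theorem 1

Statement (b) implies (c), because nondegenerate Gaussians are $N$-regular.

Suppose the rank condition fails. Let $Y\ne0$ be a matrix over $\mathbb M$ with kernel $\mathcal S_n$. If $Yv=0$, then $Y\dot v=-\dot Yv$. Since $\mathcal S_{n+1}=\mathcal S_n$, the conditions $Yv=0$ and $Y(C_iv+D_iw)=0$ for all $i\ge1$ imply

$$(\dot Y+YA)v+YBw=0 .$$

By linear algebra, there are matrices $Z_0,\dots,Z_d$ over $\mathbb M$ such that, for all $v$ and $w$,

$$(\dot Y+YA)v+YBw=Z_0Yv+\sum_{i=1}^dZ_iY(C_iv+D_iw).$$

Choose $[a,b]$ free of poles of $Y$ and the $Z_i$, with $Y(a)\ne0$. For constant coefficients each $\mathcal S_k$ has a constant basis, by induction. Then $Y$ and the $Z_i$ can be taken constant, and every interval qualifies.

For a finite-energy control put $y=Yx$ and $z_i=Y(C_ix+D_iu+g_i)$. Then

$$dy=\Big(Z_0y+\sum_{i=1}^dZ_i(z_i-Yg_i)\Big)dt+\sum_{i=1}^dz_i\,dW_i .$$

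Since $2y^\top Z_iz_i+|z_i|^2\ge-|Z_i^\top y|^2$, Itô's formula gives $\frac d{dt}\mathbb E|y|^2\ge-K(1+\mathbb E|y|^2)$. The constant does not depend on the control or the initial state. Hence

$$1+\mathbb E|Y(b)x(b)|^2\ge e^{-K(b-a)}\big(1+\mathbb E|Y(a)x(a)|^2\big).\tag{14}$$

An initial state with $\mathbb E|Y(a)x(a)|^2$ large therefore cannot be steered to mean $0$ and covariance $I$. So (c) fails on $[a,b]$. This argument needs only continuous $g_i$. ∎

## 4. Proof of Theorem 3

We use occupation measures, a standard device in stochastic control; see [15] for related existence results in stochastic optimal transport.

We also use the superposition principle [16, Remark 2.3 and Theorem 2.5]. It concerns a family of probability measures $(\mu_t)$ that solves a Fokker–Planck equation weakly, with Borel drift and diffusion matrix integrable against $dt\,\mu_t(dx)$. Such a family has a weakly continuous version, and some solution of the associated martingale problem has these marginals.

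Let $\mathcal P$ be the convex set of measures $\pi(dt,dx,du)$ with time marginal $dt$ and finite second moments such that

$$\int(\partial_t\phi+\mathcal L_t\phi+\nabla\phi\cdot Bu)\,d\pi=\int\phi(T,\cdot)\,d\mu_T-\int\phi(0,\cdot)\,d\mu_0\tag{15}$$

for all $\phi\in C_c^\infty(\mathbb R\times\mathbb R^n)$. Put $J(\pi)=\int(x^\top Qx+u^\top Ru)\,d\pi$. By Itô's formula, each feasible finite-energy control gives an element $dt\otimes\mathrm{Law}(x(t),u(t))$ of $\mathcal P$ with the same cost.

Conversely, let $\pi\in\mathcal P$ and put $\bar u(t,x)=\mathbb E_\pi[u\mid t,x]$. By (15), the $x$-marginals solve the Fokker–Planck equation with drift $Ax+B\bar u$, diffusion matrix $\Gamma$, and endpoints $\mu_0,\mu_T$. The superposition principle gives a feasible weak solution with feedback $\bar u$. Its cost is

$$J(\pi)-\int|R^{1/2}(u-\bar u)|^2\,d\pi .\tag{16}$$

So the two minimization problems have the same value.

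Along a minimizing sequence of controls, the second moments of $(x,u)$ are bounded. The occupation measures therefore have a weak limit point $\pi$. Equation (15) passes to the limit, because its integrand is continuous and $O(1+|u|)$. The cost is lower semicontinuous, so $\pi$ is optimal, and its feedback is an optimal control.

By (16), every optimal $\pi$ is concentrated on the graph of its $\bar u$. Applying this to the average of two optimal measures gives a common feedback.

Finally let $\Gamma\succ0$, and use $\vartheta$, $\tau_k$ and $x^k$ from Section 3.3. Now $\vartheta$ is a fixed function of $(t,x)$, determined by $\bar u$. Under the Girsanov measure, $x^k$ solves the uncontrolled equation with initial law $\mu_0$ and a Brownian motion $\widetilde W$. So the law of $(x^k,\widetilde W)$ under that measure is determined. The original measure has density

$$\exp\Big(\int_0^{\tau_k\wedge T}\vartheta\cdot d\widetilde W-\tfrac12\int_0^{\tau_k\wedge T}|\vartheta|^2dt\Big),$$

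which is a fixed functional of this pair. Hence $\bar u$ determines the law of $x^k$. Letting $k\to\infty$ proves uniqueness in law. ∎

## 5. Proof of Theorem 4

Write $\Lambda\cdot\Sigma=\operatorname{tr}(\Lambda\Sigma)$. Let $\mathcal D$ be the open set of symmetric matrices $\Lambda$ for which the Riccati equation in (3), with $\Pi(T)=\Lambda$, has a solution $\Pi^\Lambda$ on $[0,T]$.

For $\Lambda\in\mathcal D$, let $u^\Lambda$ be the feedback $-R^{-1}B^\top\Pi^\Lambda x$, and let $F(\Lambda)\in\mathcal R$ be its terminal second moment. Solving (3) means solving $F(\Lambda)=\Sigma_1$. Define the smooth function

$$V(\Lambda)=\Pi^\Lambda(0)\cdot\Sigma_0+\int_0^T\Pi^\Lambda\cdot G\,dt .$$

For every finite-energy control, Itô's formula and completion of squares give, as in [1],

$$J(u)+\Lambda\cdot\mathbb E\,x(T)x(T)^\top=V(\Lambda)+\mathbb E\int_0^T\big|R^{1/2}(u+R^{-1}B^\top\Pi^\Lambda x)\big|^2dt .\tag{17}$$

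Thus $u^\Lambda$ is the unique optimal control reaching $F(\Lambda)$. Identity (17) also gives

$$V(\Lambda')\le V(\Lambda)+(\Lambda'-\Lambda)\cdot F(\Lambda)\qquad(\Lambda'\in\mathcal D),$$

so $\nabla V=F$.

**Step 1: positivity.** Suppose

$$-\dot X=\tilde A^\top X+X\tilde A+\sum_iC_i^\top XC_i+Z,$$

with $\tilde A$ continuous, $Z\succeq0$ and $X(T)\succeq0$. Then $X\succeq0$, since variation of constants for $\tilde A$ gives a Picard iteration with positive semidefinite iterates. The same argument forward in time shows that $\Sigma(t)\succ0$ under each feedback $u^\Lambda$.

Let $\bar\Pi^\Lambda$ solve the Riccati equation with the quadratic term removed. The difference $\Delta=\bar\Pi^\Lambda-\Pi^\Lambda$ solves the equation above with $\tilde A=A$, $Z=\Pi S\Pi$ and $\Delta(T)=0$. So $\Delta\succeq0$ wherever it is defined.

For $\Lambda=0$ we also have $\Pi^0\succeq0$, on taking $\tilde A=A-S\Pi/2$ and $Z=Q$. Thus $\Pi^0$ cannot blow up, and $0\in\mathcal D$.

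**Step 2.** *If $\Lambda_k\in\mathcal D$, $\Lambda_k\to\Lambda$, and $V(\Lambda_k)$ is bounded below, then $\Lambda\in\mathcal D$.*

The functions $\bar\Pi^{\Lambda_k}$ are uniformly bounded, so $V(\Lambda_k)\le K-\Delta_k(0)\cdot\Sigma_0$. Since $\Sigma_0\succ0$, the numbers $\operatorname{tr}\Delta_k(0)$ are bounded. The equation for $\Delta_k$ gives

$$\frac d{dt}\operatorname{tr}\Delta_k\le2|A|\operatorname{tr}\Delta_k .$$

Hence $\Delta_k$ and $\Pi^{\Lambda_k}$ are uniformly bounded on $[0,T]$. By Arzelà–Ascoli, a subsequence converges to a Riccati solution with terminal value $\Lambda$.

**Step 3: existence.** Let $\mathcal O$ be the relative interior of the convex hull of $\mathcal R$. Let $\mathcal E$ be the linear span of $\mathcal R-\mathcal R$, and take $\Sigma_1\in\mathcal O$.

There are finitely many controls whose terminal moments have a convex hull containing a relative ball of radius $\delta>0$ about $\Sigma_1$. Inserting these controls in (17) gives

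$$V(\Lambda)-\Lambda\cdot\Sigma_1\le K-\delta|\Lambda|\qquad(\Lambda\in\mathcal D\cap\mathcal E).$$

By Steps 1 and 2, the left side attains its maximum on the nonempty, relatively open set $\mathcal D\cap\mathcal E$. At a maximizer, $F(\Lambda)-\Sigma_1$ is orthogonal to $\mathcal E$. It also lies in $\mathcal E$, so it vanishes.

In particular $\mathcal O\subset\mathcal R$, so $\mathcal O$ is the relative interior of $\mathcal R$.

**Step 4: necessity and uniqueness.** Suppose $u^\Lambda$ also minimizes the left side of (17) for some $\Lambda'\in\mathcal D$. Since $\Sigma(t)\succ0$, this forces $B^\top\Pi^\Lambda=B^\top\Pi^{\Lambda'}$. Subtracting the two identities (17) then shows that $(\Lambda'-\Lambda)\cdot\Sigma$ is constant for $\Sigma\in\mathcal R$.

If $F(\Lambda)\notin\mathcal O$, there is a functional $\Sigma\mapsto L\cdot\Sigma$ that is nonconstant on $\mathcal R$ and minimal at $F(\Lambda)$. Taking $\Lambda'=\Lambda+sL$ with small $s>0$ contradicts the previous paragraph. So $F(\mathcal D)=\mathcal O$.

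If $F(\Lambda)=F(\Lambda')$, the two optimal controls coincide, so $(\Lambda'-\Lambda)\cdot\Sigma$ is constant on $\mathcal R$. When $\mathcal R$ has interior points, this gives $\Lambda=\Lambda'$. This proves (i).

**Step 5: proof of (ii).** Equations (3) depend only on the coefficients, so we may take the noise Brownian. Represent $M_0$ by extra channels with $C_i=0$, whose $g_i$ are the columns of $G^{1/2}$. This does not change the rank condition.

If the rank condition holds, apply Proposition 5 with $\eta=\Sigma_1^{1/2}\Sigma_0^{-1/2}x(0)$ and let $\varepsilon\to0$. This shows that $\mathcal R$ is dense in the positive semidefinite cone. Hence $\mathcal O$ is the whole positive definite cone, and (i) applies. The same argument works on every subinterval.

If the rank condition fails, (14) shows that on some interval $\Sigma_1=I$ is unreachable from $\Sigma_0=\lambda I$ for large $\lambda$. ∎

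**Nonzero means.** Apply (i) to the augmented state $(x,1)$, and take $\eta$ affine in $x(0)$ in Step 5. Under the rank condition, any two pairs of a mean and a positive definite covariance are then joined by a unique optimal control, which is an affine feedback.

## 6. Why the hypotheses are needed

**Controllability of $(A,B)$ is not enough.** For $s\neq0$ consider

$$dx_1=x_2\,dt+s\,x_2\,dW,\qquad dx_2=u\,dt .$$

The pair $(A,B)$ is controllable, but $\mathcal S_n$ is the $x_2$-axis. For every finite-energy control,

$$\frac d{dt}\mathbb Ex_1^2=\mathbb E(2x_1x_2+s^2x_2^2)\ge-s^{-2}\,\mathbb Ex_1^2 .$$

So $\mathbb Ex_1(T)^2\ge e^{-T/s^2}\,\mathbb Ex_1(0)^2$. The existence theorem of [1] therefore does not extend to general noise matrices under its original hypothesis.

**Smoothness and decay of the target do not suffice for finite energy.** The system

$$dx_1=x_2\,dt+dW,\qquad dx_2=x_3\,dt,\qquad dx_3=u\,dt$$

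satisfies the rank condition. Let $\gamma_k$ be the standard Gaussian density on $\mathbb R^k$. The density $x_1^2\gamma_3(x)$ is reachable by Theorem 2. We show that it is not reachable with finite energy.

Choose a Schwartz function $\psi\ge0$ with compactly supported Fourier transform, rescaled so that $\int(y^2-1)\psi<0$. Let $\phi$ be the Schwartz function with $\phi*\gamma_1=\psi$. Then $\int y^2\phi=\int(y^2-1)\psi<0$. Under the target law,

$$\mathbb E\,\phi(x_1(T)/r)=r^3\int y^2\phi(y)\gamma_1(ry)\,dy\sim-c'r^3\qquad(r\to0)$$

for some $c'>0$. On the other hand,

$$x_1(T)=X+W(T)-W(T-r^2)+\tfrac12\int_{T-r^2}^T(T-t)^2u\,dt,$$

where $X$ is $\mathcal F_{T-r^2}$-measurable. With finite energy, the last term is $O(r^5)$ in $L^1$. Hence

$$\mathbb E\,\phi(x_1(T)/r)\ge\mathbb E\,\psi(X/r)-Kr^4\ge-Kr^4,$$

which is a contradiction.

**With control-dependent noise an optimum need not exist.** Take $dx=u_1dt+u_2dW$ with $T=1$, $Q=0$ and $R=I$. The rank condition holds. Steer $\mathcal N(0,1)$ to $\mathcal N(0,v)$, or just to second moment $v$, where $v>4$. Itô's formula for $x^2/(1+t)$ gives

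$$J=\frac v2-1+\mathbb E\int_0^1\Big[\Big(u_1-\frac x{1+t}\Big)^2+\frac t{1+t}\,u_2^2\Big]dt .$$

The value $v/2-1$ is approached by taking $u_1=x/(1+t)$ and a deterministic $u_2$ concentrated near $t=0$. Attaining it would require this $u_1$ and $u_2=0$, which gives $v=4$. So the assumption $D_i=0$ cannot be dropped from Theorems 3 and 4.

We have not determined the smallest $N$ in Theorem 1, and Theorems 1–3 are proved only for Brownian noise.
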